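# Last-iterate rates for proportional response in linear exchange economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brânzei, Devanur and Rabani proved that proportional response converges in linear exchange economies with one good per agent, with an O(1/t) bound on the time-averaged Eisenberg–Gale gap. They asked for an extension to several goods per agent and for a 1/t last-iterate rate. We allow arbitrary endowments, identify the limit allocation, and characterize exactly when convergence is exponential. We prove a last-iterate gap of Õ(t^{-3/2}) for the lazy dynamics in every market, and for the non-lazy dynamics outside one doubly degenerate class. In connected markets the allocation error is either exponentially small or Θ(1/t). We also show that, unlike in the averaged bound, the constant in a 1/t last-iterate bound must be exponential in the input length.

## 1. Introduction

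### 1.1 Model

Agent $i$ owns a share $w_{ij}\ge0$ of good $j$, where $\sum_i w_{ij}=1$, and has utility $u_i(x)=\sum_j a_{ij}x_{ij}$. The *edges* are the pairs $e=(i,j)$ with $a_{ij}>0$. Every agent owns something, and every agent and every good lies on an edge. An *allocation* is a nonnegative vector $x$ on the edges with $\sum_i x_{ij}=1$.

An *equilibrium* consists of prices $p^*>0$ and an allocation giving each agent an optimal bundle for her income $B_i^*=\sum_j w_{ij}p_j^*$. We assume that one exists. The equilibrium utilities $u_i^*$ are unique [8].

Fix spending rates $\alpha_i\in(0,1]$ and positive initial bids $b_e(0)$ on the edges. Write $p_j=\sum_i b_{ij}$, $B_i=\sum_j b_{ij}$ and $x_{ij}=b_{ij}/p_j$. *Proportional response* is the iteration

$$
B_i(t+1)=(1-\alpha_i)B_i(t)+\alpha_i\sum_j w_{ij}p_j(t),\qquad
b_{ij}(t+1)=B_i(t+1)\frac{a_{ij}x_{ij}(t)}{u_i(t)}.
$$

It is *lazy* if all $\alpha_i<1$. The model of [2] is the case where $w$ is the identity matrix. Fisher markets are the case where $\alpha_i=1$ and $w_{ij}$ does not depend on $j$. The *Eisenberg–Gale gap* is
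$$G(t)=\sum_i B_i^*\log\big(u_i^*/u_i(t)\big).$$

### 1.2 Previous results

Brânzei, Devanur and Rabani [2] prove that utilities and allocations converge, and that prices converge too in the lazy case. Their rate is $\frac1t\sum_{s\le t}G(s)=O(1/t)$. They leave open several goods per agent and a last-iterate $1/t$ rate.

Cheung, Cole and Tao [4] treat strictly concave gross-substitutes utilities, with each agent owning a set of goods. They prove that the allocations of the lazy dynamics converge, without a last-iterate rate.

For linear Fisher markets, Birnbaum, Devanur and Xiao [1] prove a last-iterate $O(1/t)$ bound on Shmyrev's objective, with an explicit constant. This gives $O(t^{-1/2})$ for prices. I know of no last-iterate rate for the dynamics of [2] in linear exchange markets.

### 1.3 New results

We use the following notions.

- An edge is *active* if some equilibrium allocation uses it.
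- An edge $(i,j)$ is *tight* at $p^*$ if $j$ maximizes $a_{ij}/p_j^*$. It is *critical* if it is inactive but tight at every equilibrium price vector.
- The *blocks* are the connected components of the graph on agents and goods formed by the active edges and the pairs with $w_{ij}>0$.
- The market is *connected* if it has one block. It is *separated* if no critical edge joins two different blocks. Connected markets are separated.
- The *money graph* has an arc $i\to i'$ if $i$ has an active edge to a good of which $i'$ owns a share. It also has a loop at $i$ if $\alpha_i<1$. The system is *aperiodic* if, in each block, the lengths of the directed cycles have gcd 1. **Lazy dynamics are always aperiodic.**

**Theorem 1.** In every market, $x(t)$ converges to the equilibrium allocation $x^*$ that minimizes $\sum_{ij}p_j^*x_{ij}\log(x_{ij}/x_{ij}(0))$. Let $d(t)=\|x(t)-x^*\|$.

- **(a)** If there is no critical edge, then $d(t)=O(\mathrm e^{-ct})$ for some $c>0$. For a fixed edge set and fixed $w$, the valuations with a critical edge form a null set.
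- **(b)** If there is a critical edge, then $\sum_{s<t}d(s)=\Omega(\log t)$. So $d(t)$ is not $o(1/t)$.
- **(c)** If the market is separated and has a critical edge, then $d(t)=\Theta(1/t)$.
- **(d)** If the system is aperiodic, then bids and prices converge to an equilibrium, and $d(t)=O(\log^2t/t)$.

**Corollary 2.** If the market is separated or the system is aperiodic, then
$$G(t)=O(t^{-3/2}\log^4t)$$
for every choice of $p^*$. In connected markets, $G(t)=O(t^{-2})$. In connected aperiodic systems, which include Fisher markets, bids and prices converge at rate $O(1/t)$.

Case (c) already occurs for two agents with $w$ the identity, $a_{11}=a_{12}=a_{21}=1$ and $a_{22}=0$.

The constants above depend on the instance. The next theorem shows that they must.

**Theorem 3.** There is an absolute constant $c>0$ with the following property. For every $0<\varepsilon\le10^{-6}$ there is a three-agent market in the model of [2], with valuations in $\{0,\varepsilon,1\}$ and initial bids within a factor 4 of the equilibrium bids, such that for every common rate $\alpha\in(0,1]$,
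$$G(t)\ge c\quad\text{for some } t\ge \frac1{100\,\alpha\varepsilon}.$$
Here bids and equilibrium prices are normalized to sum to 1.

Thus a bound $G(t)\le C/t$ needs $C=\Omega(1/\varepsilon)$, which is exponential in the input length. On the same instances the averaged bound of [2] holds with constant $(\log4)/\alpha$.

**What remains open.** For systems that are both periodic and non-separated, I prove convergence and the lower bound (b), but no upper rate. Such systems are non-lazy, and their valuations lie in a null set.

**Credit for ideas.** The Lyapunov function is that of Zhang [15] and of [2]. Entropy projections as limits of scaling methods are classical [5]. Similar dichotomies between exponential and $1/t$ convergence are known for Sinkhorn's algorithm [12, 13, 14] and for Arimoto–Blahut [11]. Lemma 6 uses a cluster decomposition in the spirit of many-body scattering [9], and Lemma 8 is a fluid-limit argument as in queueing theory [6, 7]. Theorem 3 has an analogue for learning in zero-sum games [3].

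**Conventions.** In Sections 2–7, the positive constants $c,C$ and those implicit in $O(\cdot)$ may depend on the market, $\alpha$, $p^*$ and the initial bids, but never on time.

## 2. Equilibria

Fix equilibrium prices $p^*$. Put $\Omega_{ij}=w_{ij}p_j^*/B_i^*$. The rows of $\Omega$ sum to 1, and $\sum_iB_i^*\Omega_{ij}=p_j^*$. The *slack* of an edge is
$$\sigma_{ij}=\log\frac{p_j^*u_i^*}{a_{ij}B_i^*}\ge0,$$
and it vanishes exactly on tight edges.

For an allocation $x$, put $y_{ij}=p_j^*x_{ij}$ and $v_i=\log(u_i/u_i^*)$. Then
$$\sum_j\mathrm e^{-\sigma_{ij}}y_{ij}=B_i^*\mathrm e^{v_i},\qquad \sum_iy_{ij}=p_j^*. \tag{1}$$
Summing, and using $\sum B_i^*=\sum p_j^*$, gives
$$G=\sum_iB_i^*(\mathrm e^{v_i}-1-v_i)+\sum_e(1-\mathrm e^{-\sigma_e})\,y_e. \tag{2}$$
Every term is nonnegative. So an allocation with utilities $u^*$ uses only tight edges, and by (1) it spends exactly the incomes. Hence the equilibrium allocations are exactly the allocations with utilities $u^*$, and each is compatible with every equilibrium price vector.

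Let $Z$ be the set of inactive edges that are tight at $p^*$. Direct every edge from its agent to its good. Call the connected components of the graph of active edges *cells*; each block is a union of cells.

For a vector $\gamma$ indexed by blocks and an edge $e$ from block $S$ to block $S'$, put $\nabla_e\gamma=\gamma_S-\gamma_{S'}$. For $f\in\mathbb R^Z$ and a set $U$ of agents and goods, let $(\partial f)_U$ be the total of $f$ on edges leaving $U$ minus its total on edges entering $U$.

If $U$ is a union of cells, then $\sum_{i\in U}B_i^*=\sum_{j\in U}p_j^*$. So (1) and (2) give
$$\sum_{i\in U}B_i^*v_i=(\partial y)_U+O(G). \tag{3}$$

Suppose $f\ge0$ is supported on edges that form an acyclic digraph on the parts $U$ of some partition. Pairing $\partial f$ with a topological numbering of the parts gives
$$\|f\|\le C\max_U|(\partial f)_U|. \tag{4}$$

**Lemma 4.** Count loops as directed cycles.

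1. The equilibrium price vectors are exactly those obtained by multiplying $p^*$ by $\mathrm e^{\gamma_S}$ on each block $S$, where $\nabla_e\gamma\le\sigma_e$ for all $e$. The new slacks are $\sigma_e-\nabla_e\gamma$.
2. View $Z$ as a digraph on blocks. The critical edges are the edges of $Z$ that lie on directed cycles.
3. As a digraph on cells, $Z$ is acyclic.
4. For a fixed edge set and fixed $w$, the valuations with a critical edge form a null set.

*Proof.* (1) Let $\lambda_j$ and $\mu_i$ be the log-ratios of the prices and incomes of another equilibrium to $p_j^*$ and $B_i^*$. Active edges are tight at both, so $\mu_i=\lambda_j$ on them. Therefore
$$\sum B_i^*\mu_i=\sum p_j^*\lambda_j=\sum B_i^*(\Omega\lambda)_i.$$
Jensen's inequality gives $\mu_i\ge(\Omega\lambda)_i$, so equality holds for each $i$. Thus $\lambda_j=\mu_i$ whenever $w_{ij}>0$, and the ratios are constant on blocks. Conversely, a block scaling preserves all budget equations and changes the slacks as stated.

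(2) By part 1, the total slack around a directed cycle of blocks is the same at all equilibria. So edges on cycles of $Z$ are critical. If $e\in Z$ lies on no cycle, slightly raise the prices in all blocks reachable along $Z$ from the head of $e$. This gives an equilibrium at which $e$ is not tight.

(3) Take an equilibrium $y$ that is positive on all active edges, and add a small $\delta$ on each edge of a simple cycle. In each visited cell, one agent and one good now have excess $\delta$. Remove the excess by alternately subtracting and adding $\delta$ along an active path between them. The result is an equilibrium allocation that uses an inactive edge, which is impossible.

(4) Fix a candidate active set and a cycle of inactive edges on its blocks; there are finitely many choices. An equilibrium remains one when the inactive edges are deleted. By part 1 applied to that submarket, the active valuations determine $u^*$ and determine $p^*$ up to block scalings. So the total slack of the cycle is a function of the active valuations minus $\sum_{e\text{ on the cycle}}\log a_e$. Its vanishing determines one valuation from the others. The exceptional set is semialgebraic, hence measurable, and it is null by Fubini's theorem. ∎

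## 3. Convergence of allocations

### 3.1 The Lyapunov function

Let $x^*$ be the minimizer in Theorem 1, and put $b_{ij}^*=p_j^*x_{ij}^*$. It is positive on all active edges, because $x\log x$ has slope $-\infty$ at 0. Define
$$\beta_e=\log(b_e/b_e^*)\quad(e\text{ active}),\qquad \mu_i=\log(B_i/B_i^*),\qquad\lambda_j=\log(p_j/p_j^*).$$
The dynamics become
$$\log b_{ij}(t+1)-\log b_{ij}(t)=-\sigma_{ij}+\mu_i(t+1)-v_i(t)-\lambda_j(t), \tag{5}$$
$$\mu_i(t+1)=(1-\alpha_i)\mu_i(t)+\alpha_i(\Omega\lambda(t))_i+J_i(t), \tag{6}$$
where $J_i\ge0$ is the gap in Jensen's inequality.

Let $\mathcal W$ be the space of vectors on the active edges of the form $r_i+c_j$. In the variables $y$, the equilibrium allocations form the transportation polytope on the active edges with marginals $B^*$ and $p^*$. The Lagrange condition for $x^*$ therefore says that $\beta(0)\in\mathcal W$. By (5), $\beta(t)\in\mathcal W$ for all $t$.

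Put $\pi_i=B_i^*/\alpha_i$ and $\pi_U=\sum_{i\in U}\pi_i$. Define the *level* $g_S$ of a block, and the function $V$, by
$$\pi_Sg_S=\sum_{e\text{ active in }S}b_e^*\beta_e+\sum_{i\in S}(\pi_i-B_i^*)\mu_i,\qquad V=-\sum_S\pi_Sg_S.$$
Substituting (5) and (6), and then using (3), gives
$$\pi_S\big(g_S(t)-g_S(t+1)\big)=\sum_{i\in S}\big(B_i^*v_i(t)-\pi_iJ_i(t)\big)=(\partial y(t))_S+O(D(t)), \tag{7}$$
where $D=G+\sum_i\pi_iJ_i\ge0$. In particular, $V(t)-V(t+1)=D(t)$.

The total money $\sum B_i/\alpha_i$ is conserved. So $\beta$ and $\mu$ are bounded above, $V$ is bounded below, and $\sum_tD(t)<\infty$. Since $V(t)\le V(0)$, each $\beta_e$ is also bounded below. Hence $\beta,\mu,\lambda,v$ are bounded, and $b_e\asymp y_e$ on every edge.

Let $\eta=\sum_{e\text{ inactive}}y_e$. Hoffman's bound [10] says that the distance to the solution set of a feasible linear system is at most a constant times the violation. Apply it to the allocations with utilities $u^*$ and use (2):
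$$\eta\le C\|v\|\le C\sqrt D\longrightarrow0. \tag{8}$$

### 3.2 Stable and neutral directions

Let $F:\mathcal W\to\mathcal W$ be one round of the dynamics, in the coordinates $\beta$, with the inactive bids set to zero. It is smooth, $F(0)=0$, and
$$\beta(t+1)=F(\beta(t))+O(\eta(t)).$$
Let $T$ be its derivative at 0.

**Lemma 5.** There is a $T$-invariant splitting $\mathcal W=\mathcal N\oplus\mathcal Z$ with the following properties.

1. $T$ has spectral radius less than 1 on $\mathcal Z$.
2. Each $\kappa\in\mathcal N$ is constant on cells. Writing $\kappa_i,\kappa_j$ for its values on the cells of $i,j$, we have
$$(T\kappa)_i=\kappa_j\ \text{ if }w_{ij}>0,\qquad (T\kappa)_i=\kappa_i\ \text{ if }\alpha_i<1. \tag{9}$$
3. $F(\kappa+z)=T\kappa+F(z)$ for all $\kappa\in\mathcal N$ and $z\in\mathcal W$.
4. The fixed vectors of $T$ are the vectors constant on blocks. In an aperiodic system they make up all of $\mathcal N$.

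*Proof.* Use the inner product with weights $b^*$. Let $R$ and $Q$ be the orthogonal projections onto the functions of the agent alone and of the good alone. The differentials of $\mu,\lambda,v$ at 0 are $R$, $Q$ and $R(I-Q)$. Hence
$$T\beta=(I-R)(I-Q)\beta+m,\qquad m_i=(1-\alpha_i)(R\beta)_i+\alpha_i(\Omega Q\beta)_i.$$
The two summands are orthogonal, and $RT\beta=m$.

On complex vectors define $\|\beta\|_*^2=\|\beta\|^2+\sum(\pi_i-B_i^*)|(R\beta)_i|^2$. Jensen's inequality gives
$$\sum\pi_i|m_i|^2\le\sum(\pi_i-B_i^*)|(R\beta)_i|^2+\|Q\beta\|^2.$$
It follows that
$$\|T\beta\|_*^2=\|(I-R)(I-Q)\beta\|^2+\sum\pi_i|m_i|^2\le\|\beta\|_*^2-\|R(I-Q)\beta\|^2.$$
So all eigenvalues have modulus at most 1, and those of modulus 1 are semisimple. Let $\mathcal N$ be the real spectral subspace of the eigenvalues of modulus 1, and $\mathcal Z$ that of the others. This gives part 1.

Let $T\kappa=\zeta\kappa$ with $|\zeta|=1$. Then $R(I-Q)\kappa=0$, and Jensen's inequality is an equality. The vector $(I-Q)\kappa\in\mathcal W$ is orthogonal to the ranges of $R$ and $Q$. These span $\mathcal W$, so the vector is zero. Thus $\kappa$ depends only on the good, while $\zeta\kappa=m$ depends only on the agent. So $\kappa$ is constant on cells, and equality in Jensen's inequality is (9). Part 2 follows by linearity.

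Multiplying the bids by $\mathrm e^\kappa$ leaves the allocation unchanged. By (9), it multiplies the next budget of agent $i$ by $\mathrm e^{(T\kappa)_i}$. This proves part 3.

Block-constant vectors are fixed by the formula for $T$, and (9) gives the converse. Finally, for an eigenvector as above, (9) gives $\zeta\kappa_{i'}=\kappa_i$ on each arc $i\to i'$ of the money graph. On a block where $\kappa\ne0$, it vanishes nowhere, so $\zeta^L=1$ for every cycle length $L$ in that block. Aperiodicity forces $\zeta=1$. ∎

Write $\beta(t)=\kappa(t)+z(t)$ according to this splitting.

**Claim: $z(t)\to0$.** Any sequence of times tending to infinity has a subsequence $t_k$ along which $\beta(t_k+r)\to\bar\beta(r)$ for every $r\in\mathbb Z$. The limit is a bounded two-sided orbit of $F$ on which $v=0$ and $J=0$.

By (1), the associated $\bar y$ has the same marginals as $b^*$. Also $\log(\bar y/b^*)\in\mathcal W$. Hence $\sum_e(\bar y_e-b_e^*)\log(\bar y_e/b_e^*)=0$, which forces $\bar y=b^*$.

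Thus $\bar\beta_{ij}(r)=\bar\lambda_j(r)$, and (5) gives $\bar\beta_{ij}(r+1)=\bar\mu_i(r+1)$, for all $r$. Now (6) with $J=0$ says that $\bar\beta(r+1)=T\bar\beta(r)$. A bounded two-sided orbit of $T$ has no $\mathcal Z$-component. This proves the claim.

By Lemma 5(3),
$$\beta(t+1)=T\beta(t)+O(\|z(t)\|^2+\eta(t)).$$
In a suitable norm on $\mathcal Z$ there is therefore $\rho<1$ such that, for all large $t$,
$$\|z(t+1)\|\le\rho\|z(t)\|+C\eta(t). \tag{10}$$

Put $\Delta=\|z\|+\eta$, so that $\Delta\to0$. Comparing the state with the state $\beta=\kappa$ that has no inactive bids gives
$$d+\|v\|=O(\Delta),\qquad\mu_i=\kappa_i+O(\Delta),\qquad\lambda_j=\kappa_j+O(\Delta),\qquad J_i=O(\Delta^2). \tag{11}$$
For the last estimate, note that by (9), $J_i$ is the Jensen gap of numbers within $O(\Delta)$ of one another.

In particular **$x(t)\to x^*$**, so $x^*$ does not depend on the choice of $p^*$.

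Let $A(t)=1+\sum_{s<t}\Delta(s)$. By (10), for large $t$,
$$A(t)\le C\Big(1+\sum_{s<t}\eta(s)\Big),\qquad\sum_{k\ge t}\Delta(k)^2\le C\Big(\|z(t)\|^2+\sum_{k\ge t}\eta(k)^2\Big). \tag{12}$$
Also by (10), a bound on $\eta$ that is exponential, or of order $1/t$ or $\log^2t/t$, gives a bound of the same kind on $\Delta$, and hence on $d$. It remains to study $\eta$.

## 4. The block levels converge

For $\kappa\in\mathcal N$, let $\bar\kappa$ be the block-constant vector with values $\sum_{i\in S}\pi_i\kappa_i/\pi_S$. By (11), $g=\bar\kappa+O(\Delta)$.

The formula for $T$ shows that $T$ preserves these block means. By Lemma 5(4), $T-I$ is invertible on the vectors of $\mathcal N$ with zero block means. The vector $\kappa^\circ=\kappa-\bar\kappa$ satisfies
$$(T-I)\kappa^\circ(k)=\kappa^\circ(k+1)-\kappa^\circ(k)+O(\Delta(k)).$$
So the sum of $\kappa^\circ$ over any time interval is $O(1+\sum\Delta)$. Summing (5) and using (11) now gives, for every edge and all $s\le t$,
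$$\log\frac{y_e(t)}{y_e(s)}=\sum_{k=s}^{t-1}\big(\nabla_eg(k)-\sigma_e\big)+O\Big(1+\sum_{k=s}^{t-1}\Delta(k)\Big). \tag{13}$$

We record a consequence. Let $e\in Z$ and $0<\xi\le1$. Suppose that on a finite interval $I'$ we have $\Delta\le c\xi$, with $c$ small enough, and either $\nabla_eg\ge\xi$ throughout or $\nabla_eg\le-\xi$ throughout. By (13), $y_e$ decays geometrically at rate $\xi/2$ away from one endpoint. Hence
$$\sum_{k\in I'}y_e(k)\le C\xi^{-1}\max_{k\in I'}y_e(k). \tag{14}$$

The next lemma says that the levels cannot move far if flow passes only between blocks at nearly equal levels.

**Lemma 6.** For each $\theta>0$ there is $\delta\in(0,1]$ with the following property. Let $I$ be a finite integer interval. For $k\in I$, let $h(k)$ be a vector indexed by blocks, and let $f(k)\in\mathbb R_{\ge0}^Z$. Assume:

1. $\pi_S(h_S(k)-h_S(k+1))=(\partial f(k))_S+r_S(k)$, where $\|f(k)\|\le\delta$ and $\sum_k\|r(k)\|\le\delta$.
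2. $\sum_{k\in I'}f_e(k)\le\delta$ for every $e\in Z$ and every subinterval $I'$ on which $\nabla_eh\ge\delta$ throughout or $\nabla_eh\le-\delta$ throughout.

Then $\|h(k)-h(k')\|_\infty\le\theta$ for all $k,k'\in I$.

*Proof.* Let $N$ be the number of blocks, and put $\omega=\min(\theta,1/(16N))$. Let $n_q$ be the maximum over $k\in I$ of the number of edges $e\in Z$ with $|\nabla_eh(k)|\ge\omega^q$. These numbers are nondecreasing in $q$ and at most $|Z|$. So $n_q=n_{q+1}$ for some $1\le q\le|Z|+1$.

Let $k_0$ attain $n_q$, with edge set $Z'$. Let $I'$ be the maximal interval around $k_0$ on which $\|h(k)-h(k_0)\|_\infty\le\omega^q/4$. On $I'$, every $e\in Z'$ has $|\nabla_eh|\ge\omega^q/2$, with constant sign. Since $n_{q+1}=|Z'|$, every other edge of $Z$ has $|\nabla_eh|<\omega^{q+1}$ on $I'$.

Consider a connected component of the undirected graph $Z\setminus Z'$ on blocks. During $I'$, each coordinate of $h$ in this component is within $\omega^q/16$ of the component's $\pi$-weighted mean. Only edges of $Z'$ enter or leave the component. So if $\delta\le\omega^q/2$, the two assumptions show that the mean changes by $O(\delta)$ during $I'$.

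Therefore $\|h(k)-h(k_0)\|_\infty\le\omega^q/8+O(\delta)$ on $I'$. One step changes $h$ by $O(\delta)$, so the same bound holds at any neighbour of $I'$ in $I$. If $\delta$ is a small enough multiple of $\omega^{|Z|+1}$, maximality forces $I'=I$. ∎

Apply the lemma with $h=g$ and $f=y$. By (7), (14), $\sum D<\infty$ and $\Delta\to0$, its assumptions hold for any given $\delta$ on all intervals that start late enough. So $g(t)$ converges to some vector $\gamma$.

Since $y_e$ is bounded above, (13) forces $\nabla_e\gamma\le\sigma_e$ for every edge. By Lemma 4(1), scaling $p^*$ by $\mathrm e^\gamma$ gives equilibrium prices.

**From now on, $p^*$ denotes these prices.** Everything above applies to them, and the change replaces $g$ by $g-\gamma$. Thus $g(t)\to0$. By (13), $y_e(t)=O(\mathrm e^{-ct})$ whenever $\sigma_e>0$. With (2) and (11), we obtain
$$V(t)=\sum_{k\ge t}D(k),\qquad D(t)\le C\big(\Delta(t)^2+\mathrm e^{-ct}\big). \tag{15}$$

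## 5. One-way edges and the lower bound

Call the strongly connected components of the digraph $Z$ on blocks *clusters*. By Lemma 4(2), the edges of $Z$ inside clusters are the critical ones. Call the other edges of $Z$ *one-way*. Let $\eta^\circ$ and $\eta^\to$ be the totals of $y$ on the critical and one-way edges. Then
$$\eta=\eta^\circ+\eta^\to+O(\mathrm e^{-ct}).$$
Define
$$\Theta(t)=\sum_{s<t}g(s),\qquad X(t)=\sum_{k\ge t}\eta^\to(k),\qquad\Lambda(t)=A(t)+\sum_{s<t}V(s).$$
By (13), every $e\in Z$ satisfies
$$\nabla_e\Theta(t)=\log y_e(t)+O(A(t))\le CA(t). \tag{16}$$
The left sides sum to zero around a directed cycle. Hence
$$|\nabla_e\Theta(t)|\le CA(t)\quad\text{for every critical edge } e. \tag{17}$$

**Proof of Theorem 1(b).** Let $P(t)=\sum_{s<t}\eta(s)$. If there is a critical edge, then (16), (17) and (12) give
$$P(t+1)-P(t)=\eta(t)\ge c\,\mathrm e^{-CP(t)}.$$
So $\mathrm e^{CP(t)}$ grows at least linearly. Since $\eta\le Cd$, the claim follows. ∎

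For a cluster $U$, let $g_U$ and $\Theta_U$ denote $\pi$-weighted means over its blocks.

**Lemma 7.** The quantity $X(0)$ is finite, and
$$\|\Theta(t)\|+\sum_{s<t}X(s)\le C\Lambda(t),\qquad X(t)+\max_U|g_U(t)|\le C\Lambda(t)/t.$$

*Proof.* Sum (7) over a cluster $U$. Only one-way edges contribute to $(\partial y)_U$, and they form an acyclic digraph on clusters. Summing over time and using (4) gives $X(0)<\infty$.

For a one-way edge put $X_e(t)=\sum_{k\ge t}y_e(k)$ and $\Xi_e=\sum_{s<t}X_e(s)$. Since $g\to0$, equations (7) and (15) give
$$\pi_Ug_U(t)=(\partial X_\bullet(t))_U+O(V(t)),\qquad\pi_U\Theta_U(t)=(\partial\Xi)_U+O(\Lambda(t)).$$
By (17), $\Theta_S=\Theta_U+O(A)$ for every block $S$ in $U$. Using (4) on the left and (16) on the right,
$$c\|\Xi\|^2-C\Lambda\|\Xi\|\le\sum_U(\partial\Xi)_U\Theta_U=\sum_e\Xi_e\big(\nabla_e\Theta+O(A)\big)\le C\Lambda\|\Xi\|.$$
Thus $\|\Xi\|\le C\Lambda$, and then $\|\Theta\|\le C\Lambda$. The second assertion follows because $X$ and $V$ are nonincreasing. ∎

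## 6. Separated markets

**Lemma 8.** Let $M$ be a square matrix with $f^\top Mf\ge c_0>0$ for every probability vector $f$. Let $y(t)$ be a bounded sequence of positive vectors, and put $Y(t)=\sum_{s<t}y(s)$. If
$$\log y(t)=-MY(t)+O(1)$$
coordinatewise, then $\|y(t)\|_1\asymp1/t$.

*Proof.* Put $\tau_t=\|Y(t)\|_1$. This tends to infinity, since otherwise $y(t)$ would be bounded below. Reparametrize $Y$ by $\tau$, interpolating linearly between the points $\tau_t$. Define the Lipschitz functions
$$\varphi=\min_e(MY)_e,\qquad m_e=(MY)_e-\varphi\ge0.$$
The steps $\tau_{t+1}-\tau_t$ are bounded, so the hypothesis gives
$$\log\|y(t)\|_1=-\varphi(\tau_t)+O(1),\qquad 0\le Y_e'(\tau)\le C\mathrm e^{-m_e(\tau)}.$$

We claim that there is $h_0$ with $\varphi(\tau+h)-\varphi(\tau)\ge c_0h/2$ for all $\tau\ge0$ and $h\ge h_0$. Otherwise, take violating pairs $(\tau,h)$ with $h\to\infty$. For $\xi\in[0,1]$ consider
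$$\frac{Y(\tau+h\xi)-Y(\tau)}h,\qquad\frac{\varphi(\tau+h\xi)-\varphi(\tau)}h,\qquad\frac{m_e(\tau+h\xi)}h.$$
These functions are uniformly Lipschitz. Along a subsequence they converge uniformly to $\hat Y$, $\hat\varphi$ and $\hat m_e$, where $\hat m_e\equiv\infty$ is allowed. We have $\sum_e\hat Y_e(\xi)=\xi$. By the bound on $Y_e'$, the function $\hat Y_e$ is locally constant wherever $\hat m_e>0$.

At almost every $\xi\in(0,1)$, all the finite limits are differentiable and $f=\hat Y'(\xi)$ is a probability vector. If $f_e>0$, then $\hat m_e(\xi)=0$. This is a minimum of $\hat m_e$, so
$$0=\hat m_e'(\xi)=(Mf)_e-\hat\varphi'(\xi).$$
Hence $\hat\varphi'=f^\top Mf\ge c_0$ almost everywhere. This contradicts $\hat\varphi(1)\le c_0/2$ and proves the claim.

Consequently, for $s<t$,
$$c\|y(s)\|_1\mathrm e^{-C(\tau_t-\tau_s)}\le\|y(t)\|_1\le C\|y(s)\|_1\mathrm e^{-c(\tau_t-\tau_s)}.$$
Sum over $s<t$, using $\|y(s)\|_1=\tau_{s+1}-\tau_s$. Both outer sums are Riemann sums, of bounded mesh, of a decaying exponential over $[0,\tau_t]$. So $t\|y(t)\|_1$ lies between two positive constants. ∎

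**Proof of Theorem 1(a) and (c).** In both cases the market is separated, so the clusters are the blocks.

*Critical edges.* Fix a block that contains critical edges, and let $Y(t)$ be the vector of cumulative values of $y$ on those edges. Denote sums over times $s<t$ by a tilde.

Summing (6) gives $\tilde\mu=\Omega\tilde\lambda+O(1)$. Summing (5) on a tight edge gives
$$\log y_{ij}(t)=\tilde\mu_i-\tilde v_i-\tilde\lambda_j+O(1).$$
On active edges the left side is bounded. So for each cell $\Gamma$ there is a number $\phi_\Gamma(t)$ such that $\tilde\mu_i-\tilde v_i$ and $\tilde\lambda_j$ both equal $\phi_\Gamma+O(1)$ for all $i,j\in\Gamma$.

Let $\partial$ now be the incidence matrix of the block's critical edges on its cells. Then $\log y(t)=\partial^\top\phi+O(1)$ on these edges. Define
$$c_{\Gamma\Gamma'}=\sum_{i\in\Gamma,\ j\in\Gamma'}w_{ij}p_j^*,\qquad(\mathcal L\phi)_\Gamma=\sum_{\Gamma'}c_{\Gamma\Gamma'}(\phi_\Gamma-\phi_{\Gamma'}).$$
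Sum (3) over time with $U=\Gamma$. Both $G$ and $\eta^\to$ are summable, and $\tilde v_i=(\Omega\tilde\lambda)_i-\phi_\Gamma+O(1)$. This yields
$$\mathcal L\phi=-\partial Y+O(1).$$

The weights $c_{\Gamma\Gamma'}$ form a connected graph. The row sum at $\Gamma$ is $\sum_{i\in\Gamma}B_i^*$, and it equals the column sum $\sum_{j\in\Gamma}p_j^*$. Hence
$$\psi^\top\mathcal L\psi=\tfrac12\sum c_{\Gamma\Gamma'}(\psi_\Gamma-\psi_{\Gamma'})^2.$$
So $\mathcal L$ maps the zero-sum vectors bijectively to themselves, and its quadratic form is positive definite on them. Therefore
$$\log y(t)=-MY(t)+O(1),\qquad M=\partial^\top\mathcal L^{-1}\partial.$$
For $f\ge0$, Lemma 4(3) and (4) give $f^\top Mf\ge c\|\partial f\|^2\ge c'\|f\|^2$. By Lemma 8, $\eta^\circ(t)\asymp1/t$ whenever critical edges exist.

*One-way edges.* By (12) and (15), for large $t$,
$$V(t)\le C\Big(\Delta(t)+\mathrm e^{-ct}+\sum_{k\ge t}\eta^\circ(k)^2+X(t)^2\Big).$$
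Sum this over time. Since $X\to0$, Lemma 7 gives $\sum_{s<t}X(s)^2\le\xi\Lambda(t)+C_\xi$ for every $\xi>0$. Absorbing this term and using (12), we get
$$\Lambda(t)\le C\Big(1+\sum_{s<t}\eta^\circ(s)+\sum_{s<t}\sum_{k\ge s}\eta^\circ(k)^2\Big).$$

If there are no critical edges, then $\Lambda$ is bounded. By Lemma 7 and (16), $\log y_e$ is bounded for each $e\in Z$. But $y_e\to0$, so $Z$ is empty and $\eta=O(\mathrm e^{-ct})$. Together with Lemma 4(4), this proves (a).

Otherwise $\Lambda(t)=O(\log t)$, and Lemma 7 gives $X(t)+\|g(t)\|=O(\log t/t)$. By (10), $\sum_{k=t}^{2t}\Delta(k)=O(1)$. So (13) shows that $\eta^\to(k)\ge c\,\eta^\to(t)$ for $t\le k\le t+t/\log t$. It follows that
$$\eta^\to(t)\le CX(t)\frac{\log t}t=O(t^{-2}\log^2t). \tag{18}$$
Thus $\eta\asymp1/t$. Since $c\eta\le d\le C\Delta$, part (c) follows. ∎

## 7. Aperiodic systems

Assume the system is aperiodic. By Lemma 5(4), $\beta=g+O(\Delta)\to0$, so the bids converge to $b^*$.

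The conserved total $\sum\pi_i\mathrm e^{\mu_i}$ equals its limit $\sum\pi_i$. Adding $\sum\pi_i(\mathrm e^{\mu_i}-1)=0$ to the definition of $V$ gives
$$V=\sum_{e\text{ active}}b_e^*(\mathrm e^{\beta_e}-1-\beta_e)+\sum_{e\text{ inactive}}b_e+\sum_i(\pi_i-B_i^*)(\mathrm e^{\mu_i}-1-\mu_i).$$
Hence
$$V\asymp\|\beta\|^2+\eta. \tag{19}$$
In particular $\mu,\lambda,v,z=O(\sqrt V)$. By (5),
$$|\log b_e(t+1)-\log b_e(t)|\le C\sqrt{V(t)}\qquad(e\in Z). \tag{20}$$

The next lemma gives the key decrease of $V$. If $V$ did not drop, Lemma 6 would keep the levels almost constant, and $\Theta$ would then violate (17).

**Lemma 9.** There are $K\ge4$ and $\delta_1>0$ such that the following holds for all large $t$. Let $s\ge t/2$, $H=V(s)$ and $\ell=\lceil KA(t)H^{-1/2}\rceil$. If $H\ge K(\Lambda(t)/t)^2$ and $s+\ell\le t$, then
$$V(s)-V(s+\ell)\ge\delta_1H^{3/2}.$$

*Proof.* Suppose not. The constants $c,c_1,C$ below do not depend on $K$ or $\delta_1$. Note that $H\to0$ uniformly as $t\to\infty$. Put $q=\lceil H^{-1/2}\rceil$ and $I=[s+q,s+\ell]$.

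*Step 1: the inactive bids are small on $I$.* By (19), $\eta\le CH$ from time $s$ on. By (10), $\Delta\le C(\rho^q+H)\le CH$ on $I$.

Let $e\in Z$ and $k\in I$. By (20), $y_e\ge c\,y_e(k)$ during the $q$ rounds before $k$. So (8) gives
$$q\,y_e(k)^2\le C\sum_{k'=s}^{s+\ell-1}D(k')\le C\delta_1H^{3/2}.$$
Edges with positive slack contribute $O(\mathrm e^{-ct})=o(H)$ to $\eta$, because $H\ge t^{-2}$. Hence $\eta\le C\sqrt{\delta_1}\,H$ on $I$.

*Step 2: some critical edge joins different levels.* On $I$ we have $V\ge H/2$. For small $\delta_1$, Step 1 and (19) give $\|g\|\ge c\sqrt H$ there. By Lemma 7, the cluster means satisfy
$$|g_U|\le C\Lambda(t)/t\le C\sqrt{H/K}.$$
So for large $K$, some block differs from its cluster mean by at least a constant times $\sqrt H$. Clusters are connected by critical edges, so some critical edge $e$ has $|\nabla_eg(s+q)|\ge c_1\sqrt H$.

*Step 3: the difference persists.* Take $\delta$ from Lemma 6 for $\theta=c_1/4$, and put $h=g/\sqrt H$ and $f=y/\sqrt H$. By (7), both $\|f\|$ and $\sum\|r\|$ are $O(\sqrt H)$, so assumption 1 holds for large $t$.

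For assumption 2, apply (14) with $\xi=\delta\sqrt H$. This is allowed for large $t$, since $\Delta\le CH$. By Step 1, the relevant sums of $f$ are at most $C\sqrt{\delta_1}/\delta$. This is at most $\delta$ if $\delta_1$ is small.

Lemma 6 now shows that $|\nabla_eg|\ge c_1\sqrt H/2$ on all of $I$, with constant sign. So $\nabla_e\Theta$ changes over $I$ by at least
$$(\ell-q)\,c_1\sqrt H/2\ge c_1KA(t)/4.$$
For large $K$ this contradicts (17). ∎

**Proof of Theorem 1(d).** Suppose that $t$ is large and $V(t)\ge(8K\Lambda(t)/t)^2$. For every $s\in[t/2,3t/4]$ we then have $\ell\le t/8+1$, so Lemma 9 applies.

Apply it on consecutive intervals, starting at $\lceil t/2\rceil$ and stopping after passing $3t/4$. Each interval increases $1/V$ by at least $\delta_1H^{-1/2}\ge c\,\ell/A(t)$. Thus $1/V(t)\ge ct/A(t)$. Whether or not the supposition holds, we conclude that
$$tV(t)\le C_0A(t)+C_0\Lambda(t)^2/t. \tag{21}$$

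By Cauchy–Schwarz, (12), (8) and (19),
$$A(2t)-A(t)\le C\sqrt{tV(t)},\qquad\Lambda(2t)-\Lambda(t)\le C\sqrt{tV(t)}+tV(t). \tag{22}$$
Since $\Delta$ and $V$ tend to zero, $\Lambda(t)=o(t)$. Put $\Phi=A+\Lambda/(10C_0)$. For large $t$, (21) and (22) give
$$\Phi(2t)\le\big(1.1+o(1)\big)\Phi(t)+C\sqrt{\Phi(t)}\le1.2\,\Phi(t)+C'.$$
As $\log_21.2<1/3$, this yields $\Lambda(t)=O(t^{1/3})$.

Now (21) reduces to $tV(t)\le CA(t)$. Then (22) gives $\sqrt{A(2t)}\le\sqrt{A(t)}+C$. Therefore
$$A(t)=O(\log^2t),\qquad V(t)=O(\log^2t/t),\qquad\Lambda(t)=O(\log^3t).$$
Since $\eta\le CV$, part (d) follows. ∎

**Proof of Corollary 2.** Apply (2) at an arbitrary equilibrium price vector. An edge with positive slack there is neither active nor critical. So the corresponding gap is
$$O\big(d(t)^2+\eta^\to(t)+\mathrm e^{-ct}\big).$$
In separated markets, $\eta^\to$ is zero or satisfies (18). In connected markets it is zero. In aperiodic systems, (20) and Lemma 7 give
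$$\eta^\to(t)\le CX(t)\sqrt{V(t)}=O(t^{-3/2}\log^4t).$$
Together with Theorem 1, this proves the bounds on $G$.

In a connected aperiodic system, $\Delta=O(1/t)$. With a single block, $|g|$ is a constant multiple of $V$, and $V=O(1/t)$ by (15). Hence $\|b(t)-b^*\|\le C(|g|+\Delta)=O(1/t)$. ∎

## 8. No uniform rate: proof of Theorem 3

Agent $i\in\{1,2,3\}$ owns good $i$. The nonzero valuations are
$$a_{11}=a_{21}=a_{22}=a_{32}=1,\qquad a_{13}=\varepsilon.$$
Up to division by $2+\varepsilon$, the equilibrium prices are $(1,1,\varepsilon)$ and the equilibrium bids are
$$b_{11}^*=b_{22}^*=1-\varepsilon,\qquad b_{13}^*=b_{21}^*=b_{32}^*=\varepsilon.$$
In particular $u_1^*=1$. Start from
$$b_{11}=\tfrac23(1-\varepsilon),\quad b_{13}=\tfrac23\varepsilon,\quad b_{21}=\tfrac\varepsilon7,\quad b_{22}=\tfrac13-\tfrac{8\varepsilon}7,\quad b_{32}=\varepsilon.$$
These bids sum to 1, and each is within a factor 4 of its equilibrium value. The rate $\alpha$ is common, so $B_1+B_2+B_3=1$ at all times.

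The idea is that money leaks slowly from agent 1 to agent 2, while the return bid $b_{21}$ becomes exponentially small. It recovers only after the budgets have overshot.

Put $r=b_{21}/b_{11}$, $L=1/(\alpha\varepsilon)$, $\gamma=1/200$ and $\theta=\gamma^2/4$. The dynamics give
$$u_1=1+\varepsilon-x_{21},\qquad u_2=1+x_{21}-x_{32},\qquad b_{13}(t+1)=\frac{\varepsilon B_1(t+1)}{u_1(t)},$$
$$\frac{r(t+1)}{r(t)}=\frac{B_2(t+1)}{B_1(t+1)}\cdot\frac{u_1(t)}{u_2(t)},\qquad B_1(t+1)=B_1(t)+\alpha\big(b_{21}(t)-b_{13}(t)\big).$$

Let $t^*\le\infty$ be the first time with $r>\theta$. Up to and including time $t^*$, we have $\varepsilon/2\le b_{13}/B_1\le2\varepsilon$, and hence $B_3\le2\varepsilon$. For $t<t^*$ it follows that:

- $u_1/u_2\ge1-2\theta$.
- If $B_1\le2/3$, then $b_{22}\ge1/4$ and $x_{32}\le8\varepsilon$, so $u_1/u_2\le1+10\varepsilon$.
- If $r(t)\le\varepsilon/4$, then $1-2/L\le B_1(t+1)/B_1(t)\le1-1/(4L)$.

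Let $\tau$ be the first time with $B_1\le\frac12-\gamma$.

**Up to time $\tau$, we have $r\le r(0)\le\varepsilon/4$.** We argue by induction. If the bound holds before a time $k\le\tau$, then $B_1$ has been decreasing, and
$$\frac{r(k)}{r(k-1)}\le(1+10\varepsilon)\frac{1-B_1(k)}{B_1(k)}.$$
The rounds fall into three consecutive groups.

1. For $k\le L/100$ we have $B_1(k)>0.65$, so the ratio is at most $\mathrm e^{-1/2}$.
2. After that, while $B_1(k)\ge\frac12+\gamma$, the ratio is at most 1.
3. In the remaining rounds $B_1(k)\ge\frac12-\gamma-2\varepsilon$, so the ratio is at most $\mathrm e^{1/40}$. There are at most $4L\log(101/99)+2\le L/10$ such rounds.

The first group lowers $\log r$ by at least $L/200-1/2$. The third raises it by at most $L/400$. This completes the induction. It also shows that $\tau$ is finite and that $L/100<\tau<t^*$.

**For $\tau\le t<t^*$, we have $r(t+1)\ge(1+\gamma)r(t)$.** Again we use induction. The earlier instances and $r(t)\le\theta$ give
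$$\sum_{k=\tau}^tr(k)\le\theta(1+\gamma)/\gamma\le\gamma/2.$$
Since $b_{21}\le r$, we get $B_1(t+1)\le\frac12-\frac\gamma2$, and so $B_2(t+1)\ge\frac12+\frac\gamma2-2\varepsilon$. Therefore
$$\frac{r(t+1)}{r(t)}\ge(1-2\theta)\frac{1+\gamma-4\varepsilon}{1-\gamma}\ge1+\gamma.$$

Hence $t^*$ is finite. At that time $x_{21}>\theta/(1+\theta)>6\cdot10^{-6}$, so $u_1(t^*)\le1-5\cdot10^{-6}$. By (2) and $B_1^*\ge1/3$, the gap $G(t^*)$ is at least an absolute positive constant. Since $t^*>L/100$, the theorem follows. ∎
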